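\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ru}{\bar{\mathrm u}}
\newcommand{\fp}{\mathbb F_p}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\co}{\mathcal T^*}
\newcommand{\tot}{\widetilde S}
\newcommand{\Rh}{R^{\mathfrak h}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Dist}{Dist}

\begin{document}

\title[Splitting cotangent bundles by a differential operator]{Frobenius Splitting of Cotangent Bundles of Flag Varieties by a Differential Operator}
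\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that, in good characteristic, the cotangent bundle of the flag variety of a semisimple group is Frobenius split, as are the graded rings attached to it by Hague. The splitting multiplies by a matrix coefficient, applies an invariant differential operator, and takes a $p$th root. One identity between endomorphisms of the Steinberg module shows both that this is well defined and that it sends $1$ to $1$. The splitting agrees with those of Hague and of Kumar, Lauritzen, and Thomsen.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

Fix an algebraically closed field $k$ of characteristic $p>0$, a simply connected semisimple group $G$ over $k$, and a Borel subgroup $B$ with unipotent radical $U$. When $p$ is good for $G$, the cotangent bundle $\co$ of $G/B$ is Frobenius split. Mehta and van der Kallen \cite{MV} proved this in type $A$. For general $G$ we know of two proofs.

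The first is due to Kumar, Lauritzen, and Thomsen \cite{KLT}; it is presented in \cite[Chapter 5]{BK} and is the basis of recent work such as \cite{Ta}. It uses the Cartier operator to identify Frobenius-linear maps with sections of $\omega^{1-p}$, as in \cite{MR}. It then trivializes the canonical bundle of $G\times^BU$ and reduces the problem to the theorem of Lauritzen and Thomsen \cite{LT} on splittings of $G/B$.

The second is due to Hague \cite{Ha} and follows the algebraic approach of Kumar and Littelmann \cite{KL}. It uses Lusztig's splitting of the Frobenius morphism of hyperalgebras \cite{Lu}, the extension of that map by Gros and Kaneda \cite{GK}, and commutation formulas for divided powers.

The proof given here uses none of these tools, nor the fact that $G/B$ is split. Apart from the basic structure of $G$ and its simple modules, it needs the PBW theorem and the fact that a function with zero differential is a $p$th power. As in both earlier proofs, Springer's isomorphisms are used to pass from $G\times^BU$ to $\co$.

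\subsection{Algebraic Frobenius splitting}\label{sub:statement}

An additive endomorphism $s$ of a commutative $\fp$-algebra is \textbf{Frobenius-linear} if $s(a^pf)=a\,s(f)$ for all $a$ and $f$. It is a \textbf{Frobenius splitting} if also $s(1)=1$. A variety is Frobenius split if its structure sheaf has such an endomorphism.

Let $\fn=\Lie U$ and let $U^-$ be opposite to $U$. Write $\mathcal L(M)$ for the bundle on $G/B$ attached to a $B$-module $M$, and $\chi_\mu$ for the one-dimensional $B$-module of weight $\mu$. For any weight $\lambda$ there are graded rings
\begin{align*}
R_\lambda&=\bigoplus_{n\ge0}H^0\big(G/B,\ \mathcal L(S^n\fn^*\otimes\chi_{-n\lambda})\big),\\
\Rh_\lambda&=\bigoplus_{n\ge0}H^0\big(U^-B/B,\ \mathcal L(S^n\fn^*\otimes\chi_{-n\lambda})\big).
\end{align*}
The main results of \cite{Ha} are as follows, for $p$ good. For every $\lambda$, an explicit map $\tot$ is a Frobenius splitting of $\Rh_\lambda$ and preserves $R_\lambda$, over $\fp$ as well as over $k$. It yields a splitting of $\co$, and this is one of the homogeneous splittings of \cite{KLT}. We prove all of these statements in Theorems \ref{th:rings} and \ref{th:cotangent} and Proposition \ref{pr:comparison}.

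\subsection{Details}

Let $E_0$ and $F_0$ be the products of the $(p-1)$st divided powers of the positive and negative root vectors. Then $D=F_0\otimes E_0$ is a left-invariant differential operator on the group $G\times U$. Our splitting of $G\times^BU$ is
\begin{equation}\label{eq:formula}
f\longmapsto \big(D(\psi f)\big)^{1/p},
\end{equation}
where $\psi(g,u)$ is a matrix coefficient of $gug^{-1}$ on the Steinberg module $\St$. The map $\tot$ is its homogeneous part.

Let $e\in\End(\St)$ be the action of $E_0$. The identity behind the proof is that \emph{the adjoint action of $F_0$ takes $e$ to a nonzero scalar} (\S\ref{sub:steinberg}). We use it twice. If $f$ is $B$-invariant, then $(1\otimes E_0)f$ satisfies every relation that $e$ satisfies. Since scalars are invariant, it follows that $Df$ is the $p$th power of a $B$-invariant function (\S\ref{sub:S}). Also, $D$ takes the matrix $gug^{-1}$ to this same scalar, so \eqref{eq:formula} sends $1$ to $1$ once $\psi$ is normalized (\S\ref{sub:psi}).

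Several ingredients come from earlier work. The function $\psi$ is that of \cite{KLT}. The elements $E_0$ and $F_0$ were studied by Haboush \cite{Hab} and are used to construct splittings in \cite{KL,GK,Ha}. Kaneda \cite{Ka} had earlier split $G/B$ by means of Frobenius kernels. The identity itself is a concrete form of the known fact that the baby Verma module of highest weight $2(p-1)\rho$ has trivial socle (cf.\ \cite[II.3, II.9]{Ja}), and it takes over the role of the theorem of \cite{LT}. Our contribution is to define the splitting by \eqref{eq:formula} and to deduce its properties directly from this identity.

\section{Algebraic splitting}

\subsection{Setup}

The prime $p$ is arbitrary until \S\ref{sub:tot}.

\subsubsection{}
Let $T\subseteq B$ be a maximal torus, with weight lattice $\Lambda$. Let $\fg,\fb,\fn^-$ be the Lie algebras of $G,B,U^-$. The roots of $U$ form the set $\Delta^+$ of positive roots. Let $\rho$ be their half-sum, and put $N=|\Delta^+|$ and $\delta=(p-1)\rho$. We regard $\mu\in\Lambda$ as a character $b\mapsto b^\mu$ of $B$, with differential $X\mapsto\mu(X)$.

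For a restricted Lie algebra $\mathfrak a$, let $\ru(\mathfrak a)$ be its restricted enveloping algebra. By the PBW theorem, the ordered monomials in a basis of $\mathfrak a$ with exponents less than $p$ form a basis of $\ru(\mathfrak a)$. The associated graded algebra for the filtration by degree is the polynomial ring modulo the $p$th powers of the variables.

Take Chevalley root vectors $E_\beta\in\fn$ and $F_\beta\in\fn^-$, order $\Delta^+$, and set
\[
E_0=\prod_{\beta\in\Delta^+}\frac{E_\beta^{p-1}}{(p-1)!}\in\ru(\fn),\qquad
F_0=\prod_{\beta\in\Delta^+}\frac{F_\beta^{p-1}}{(p-1)!}\in\ru(\fn^-).
\]
By PBW, $E_0$ spans the highest weight space of the $B$-module $\ru(\fn)$, of weight $2\delta$. Likewise $F_0$ spans the lowest weight space of $\ru(\fn^-)$, of weight $-2\delta$. Hence
\begin{equation}\label{eq:E0}
\fn E_0=0,\qquad \fn^-F_0=0,\qquad \Ad(b)E_0=b^{2\delta}E_0\quad(b\in B).
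\end{equation}

\subsubsection{}
Let $W$ be an open subset of a connected linear algebraic group $H$. Then $\ru(\Lie H)$ acts on $k[W]$ by left-invariant differential operators, and these commute with multiplication by $p$th powers. We use two standard facts.
\begin{enumerate}
\item[(D1)] If $v$ lies in an $H$-module, then $z\in\ru(\Lie H)$ takes the vector-valued function $x\mapsto xv$ to the function $x\mapsto x(zv)$.
\item[(D2)] If $f\in k[W]$ is killed by $\Lie H$, then $f=r^p$ for a unique $r\in k[W]$.
\end{enumerate}
In (D2) we have $df=0$, so $f$ has a $p$th root in $k(W)$, and the root is regular because $W$ is normal.

\subsection{The Steinberg module}\label{sub:steinberg}

Let $\St$ be the simple $G$-module of highest weight $\delta$. Its lowest weight is $-\delta$. Fix highest and lowest weight vectors $f_+$ and $f_-$. The next lemma is classical, going back to Curtis and Steinberg (cf.\ \cite[II.3]{Ja}). We include a proof for completeness.

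\begin{lemma}\label{lem:free}
The map $\ru(\fn^-)\to\St$, $z\mapsto zf_+$, is bijective. So is the map $\ru(\fn)\to\St$, $z\mapsto zf_-$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the first map. Its image is $V=\ru(\fg)f_+$, by PBW. Since $g(zf_+)=(\Ad(g)z)(gf_+)$, an element $g\in G$ preserves $V$ as soon as $gf_+\in V$. This holds for $g\in B$. It also holds for $g$ in the root subgroup $U_{-\alpha}$ with $\alpha$ simple: since $\delta-j\alpha$ is not a weight of $\St$ for $j>\langle\delta,\alpha^\vee\rangle=p-1$, the vector $gf_+$ is a combination of the $F_\alpha^jf_+$ with $j<p$. These subgroups generate $G$, so $V=\St$. As $-\delta$ is a weight of $\St$, it follows that $F_0f_+\neq0$.

The kernel is spanned by weight vectors. Let $z\in\ru(\fn^-)$ be a nonzero weight vector, let $\prod F_\beta^{m_\beta}$ be a monomial of largest degree in $z$, and put $z'=\prod F_\beta^{p-1-m_\beta}$. Then $z'z\ne0$, as one sees in the associated graded algebra, and $z'z$ has weight $-2\delta$. So $z'z$ is a nonzero multiple of $F_0$, and $zf_+\neq0$.
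\end{proof}

Write $*$ for the conjugation action of $G$ on $\End(\St)$ and for the resulting action of $\ru(\fg)$. Thus $X*a=Xa-aX$ for $X\in\fg$. Let $e\in\End(\St)$ be the action of $E_0$. It raises weights by $2\delta$, so its image lies in $kf_+$, and $ef_-\neq0$ by Lemma \ref{lem:free}. Together with \eqref{eq:E0} this gives
\begin{equation}\label{eq:e}
u\circ e=e\quad(u\in U),\qquad b*e=b^{2\delta}e\quad(b\in B).
\end{equation}

\begin{lemma}\label{lem:key}
\leavevmode
\begin{enumerate}
\item The annihilator of $e$ in $\ru(\fg)$ is the left ideal $J$ generated by the elements $X-2\delta(X)$ for $X\in\fb$.
\item $F_0*e=\kappa\,\Id$ for some $\kappa\in k^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\fn^-f_-=0$, we have $(z*e)f_-=z(ef_-)$ for all $z\in\ru(\fn^-)$. By Lemma \ref{lem:free}, no nonzero element of $\ru(\fn^-)$ kills $e$. On the other hand, $J$ kills $e$ by \eqref{eq:e}, and $\ru(\fg)=\ru(\fn^-)+J$ by PBW. This proves (1).

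In particular $F_0*e\ne0$. This endomorphism has weight $0$, so it multiplies $f_+$ by a scalar $\kappa$. It commutes with $\fn^-$ because $\fn^-F_0=0$. Hence it is multiplication by $\kappa$ on $\ru(\fn^-)f_+=\St$.
\end{proof}

\subsection{The morphism $S$}\label{sub:S}

Let $\Omega\subseteq G$ be an open subset with $\Omega B=\Omega$. The group $B$ acts on $k[\Omega\times U]$ by
\[
(b\cdot f)(g,u)=f(gb,\,b^{-1}ub).
\]
For $\mu\in\Lambda$ set
\[
A^\mu(\Omega)=\{f\in k[\Omega\times U] : b\cdot f=b^\mu f\text{ for all }b\in B\}.
\]
This is the space of sections of $\mathcal L(k[U]\otimes\chi_{-\mu})$ over $\Omega/B$. In particular, $A^0(\Omega)$ is the ring of functions on $\Omega\times^BU$.

The algebra $\ru(\fg)\otimes\ru(\fn)$ acts on $k[\Omega\times U]$ by left-invariant operators, and
\begin{equation}\label{eq:equivariance}
b\cdot\big((z\otimes w)f\big)=\big(\Ad(b)z\otimes\Ad(b)w\big)(b\cdot f).
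\end{equation}
We abbreviate $(z\otimes1)f$ to $zf$, and put $D=F_0\otimes E_0$.

\begin{proposition}\label{pr:S}
For each $f\in A^{p\mu}(\Omega)$ there is a unique $S(f)\in A^\mu(\Omega)$ with $S(f)^p=Df$.
\end{proposition}

\begin{proof}
Put $h=(1\otimes E_0)f$, so that $Df=F_0h$. By \eqref{eq:E0} and \eqref{eq:equivariance},
\[
(1\otimes\fn)h=0\qquad\text{and}\qquad h(gb,\,b^{-1}ub)=b^{2\delta+p\mu}\,h(g,u).
\]
Differentiate the second equation at $b=1$. By the first equation the $U$-variable contributes nothing, and $p\mu$ has zero differential. We get $Xh=2\delta(X)h$ for all $X\in\fb$. By Lemma \ref{lem:key}(1), \emph{every element of $\ru(\fg)$ that kills $e$ also kills $h$.}

By Lemma \ref{lem:key}(2), $F_0*e$ is killed by $\fg$ and fixed by $B$. In view of \eqref{eq:e}, this says that the elements
\[
XF_0\quad(X\in\fg)\qquad\text{and}\qquad b^{2\delta}\Ad(b)F_0-F_0\quad(b\in B)
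\]
kill $e$. So they kill $h$.

The first family shows that $F_0h$ is killed by $\fg\otimes1$. It is also killed by $1\otimes\fn$, because $h$ is. By (D2), $F_0h=r^p$ for a unique $r\in k[\Omega\times U]$. The second family gives
\[
(b\cdot r)^p=b\cdot(F_0h)=b^{2\delta+p\mu}\,(\Ad(b)F_0)\,h=b^{p\mu}F_0h=(b^\mu r)^p.
\]
Hence $r\in A^\mu(\Omega)$.
\end{proof}

The map $S$ is additive and commutes with shrinking $\Omega$. Since $D$ commutes with multiplication by $p$th powers,
\begin{equation}\label{eq:linear}
S(a^pf)=a\,S(f)\qquad\text{for }a\in A^\nu(\Omega),\ f\in A^{p\mu}(\Omega).
\end{equation}

\subsection{The section $\psi$}\label{sub:psi}

Let $\Phi(g,u)\in\End(\St)$ be the action of $gug^{-1}$. Choose any linear form $\ell$ on $\End(\St)$ with $\ell(\kappa\,\Id)=1$, and put $\psi=\ell\circ\Phi$. Since $\Phi(gb,b^{-1}ub)=\Phi(g,u)$, we have $\psi\in A^0(G)$.

\begin{proposition}\label{pr:psi}
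$S(\psi)=1$.
\end{proposition}

\begin{proof}
Apply (D1) first on $U$ and then on $G$. By \eqref{eq:e} and Lemma \ref{lem:key}(2),
\begin{align*}
\big((1\otimes E_0)\Phi\big)(g,u)&=g\circ u\circ e\circ g^{-1}=g*e,\\
(D\Phi)(g,u)&=g*(F_0*e)=\kappa\,\Id.
\end{align*}
Hence $D\psi=1$.
\end{proof}

Thus $f\mapsto S(\psi f)$ is a Frobenius splitting of $A^0(\Omega)$ for every $\Omega$. It remains to take its homogeneous part.

\subsection{The splitting $\tot$}\label{sub:tot}

Assume from now on that $p$ is \textbf{good} for $G$: it divides no coefficient of the highest root of any simple factor, written in terms of simple roots. By Springer \cite[Proposition 3.5 and Lemma 4.4]{Sp}, there are then $B$-equivariant isomorphisms
\begin{equation}\label{eq:springer}
U\cong\fn\ \text{ of varieties},\qquad \fn\cong(\fg/\fb)^*\ \text{ of modules},
\end{equation}
where $B$ acts on $U$ by conjugation. Fix any such isomorphisms.

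The first one gives $k[U]\cong\bigoplus S^n\fn^*$, and hence $k[\Omega\times U]$, a $B$-stable algebra grading. Let $q_n$ be the projection onto degree $n$. For $\lambda\in\Lambda$ consider the graded subring
\[
R_\lambda(\Omega)=\bigoplus_{n\ge0}q_n\big(A^{n\lambda}(\Omega)\big)\subseteq k[\Omega\times U].
\]
The rings of \S\ref{sub:statement} are $R_\lambda=R_\lambda(G)$ and $\Rh_\lambda=R_\lambda(U^-B)$. For homogeneous $f\in R_\lambda(\Omega)$ put
\begin{equation}\label{eq:tot}
\tot(f)=\begin{cases}q_nS(\psi f)&\text{if }\deg f=pn,\\ 0&\text{if }p\nmid\deg f,\end{cases}
\end{equation}
and extend additively.

\begin{theorem}\label{th:rings}
For every $\lambda\in\Lambda$, the map $\tot$ is a Frobenius splitting of $R_\lambda(\Omega)$ and commutes with shrinking $\Omega$. In particular, it is a Frobenius splitting of $\Rh_\lambda$ that restricts to one of $R_\lambda$. If $\ell$ and the isomorphism $U\cong\fn$ are chosen over $\fp$, as in \cite{Ha}, then $\tot$ also splits the $\fp$-forms of these two rings.
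\end{theorem}

\begin{proof}
If $f$ has degree $pn$, then $\psi f\in A^{pn\lambda}(\Omega)$. By Proposition \ref{pr:S}, $\tot(f)$ is defined and lies in $R_\lambda(\Omega)$. If $a\in R_\lambda(\Omega)$ has degree $m$, then \eqref{eq:linear} gives
\[
\tot(a^pf)=q_{m+n}\big(a\,S(\psi f)\big)=a\,\tot(f).
\]
If $p\nmid\deg f$, then $\tot(a^pf)$ and $a\,\tot(f)$ both vanish. So $\tot$ is Frobenius-linear, and $\tot(1)=1$ by Proposition \ref{pr:psi}. Each operation in \eqref{eq:tot} commutes with shrinking $\Omega$.

In the last assertion, $\psi$, $D$ and $q_n$ are defined over $\fp$. It remains to note that a function $r$ is defined over $\fp$ whenever $r^p$ is. Indeed, write $r=\sum c_ir_i$ with $c_i\in k$ and $(r_i)$ a basis of $\fp[\Omega\times U]$. The $r_i^p$ are linearly independent, so each $c_i^p$, and hence each $c_i$, lies in $\fp$.
\end{proof}

\section{The cotangent bundle and main results}

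\subsection{Splitting of $\co$}

\begin{theorem}\label{th:cotangent}
If $p$ is good for $G$, then $\tot$ defines a Frobenius splitting of $\co$.
\end{theorem}

\begin{proof}
By \eqref{eq:springer}, $\co=G\times^B(\fg/\fb)^*\cong G\times^BU$. When $\Omega/B$ is affine, its preimage in $\co$ is affine, with coordinate ring $A^0(\Omega)=R_0(\Omega)$. The splittings of these rings in Theorem \ref{th:rings} commute with restriction, so they glue.
\end{proof}

\subsection{Comparison with \cite{KLT} and \cite{Ha}}

This subsection identifies $\tot$ with the earlier splittings. It is not needed for the two theorems above.

\subsubsection{$S$ and the trace map}
Choose polynomial generators $x_\beta$ of $k[U^-]$ and $y_\beta$ of $k[U]$ that have weights $\beta$ and $-\beta$ under conjugation by $T$, with $y_\beta$ of degree $1$. Scale them so that $(F_\beta x_\beta)(1)=(E_\beta y_\beta)(1)=1$. Put $x_0=\prod x_\beta^{p-1}$ and $y_0=\prod y_\beta^{p-1}$. The \textbf{trace map} $\Tr$ is the Frobenius-linear endomorphism of $k[U^-\times U]$ that sends $x_0y_0$ to $1$ and kills every other monomial with all exponents less than $p$.

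For each $\mu$, restriction to $U^-\times U$ identifies $A^\mu(U^-B)$ with $k[U^-\times U]$. The next lemma corresponds to \cite[Proposition 2.20]{Ha}, and the weight argument is the same.

\begin{lemma}\label{lem:trace}
Under these identifications, $S=\Tr$.
\end{lemma}

\begin{proof}
As $F_0\in\ru(\fn^-)$, the operator $D$ commutes with restriction to the subgroup $U^-\times U$. The weights of $k[U]$ are $\le0$, and $E_0$ raises weights by $2\delta$. So $E_0$ kills every monomial $y\ne y_0$ with exponents less than $p$, and $E_0y_0$ is constant. The Leibniz rule at the identity shows that this constant is $1$. The same argument applies to $F_0$ and $x_0$. Since $D$ is linear over $p$th powers, $Df=\Tr(f)^p$ for all $f\in k[U^-\times U]$.
\end{proof}

\subsubsection{The earlier splittings}
Take $f_\pm$, the isomorphism $U\cong\fn$, and the invariant pairing $\eta$ on $\St$ to be defined over $\fp$. Scale $\eta$ so that $\eta(f_+\otimes F_0E_0f_-)=1$. Since $(F_0*e)f_-=F_0E_0f_-$, we may take $\ell(a)=\eta(f_+\otimes af_-)$. Then
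\[
\psi(g,u)=\eta(f_+\otimes gug^{-1}f_-).
\]

\begin{proposition}\label{pr:comparison}
With these choices, $\tot$ is the map of that name in \cite[\S2.6]{Ha}. The splitting it induces on $\co$ is the homogeneous splitting of \cite{KLT} attached to $f_+\otimes f_-$.
\end{proposition}

\begin{proof}
Put $\psi'=q_{(p-1)N}\psi$. The map $\Tr$ sends degree $pn+(p-1)N$ to degree $n$ and kills all other degrees. By Lemma \ref{lem:trace}, on $\Rh_\lambda\cong k[U^-\times U]$ we therefore have
\begin{equation}\label{eq:local}
\tot(f)=S(\psi'f)=\Tr(\psi'f)
\end{equation}
for every $\lambda$. The last expression is the homogeneous splitting of \cite{KLT} over the big cell (see also \cite[5.1.14]{BK}). Two splittings of $\co$ that agree on a dense open set are equal, which proves the second assertion.

In \cite{Ha}, elements of the $\fp$-form of $\Rh_\lambda$ are written as linear forms on the hyperalgebra $\Dist(G)\otimes\Dist(U)$, twisted by a character. The form corresponding to a function $f$ is its Taylor expansion
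\[
f(X\otimes Y)=\big((\sigma X\otimes Y)f\big)(1,1),
\]
where $\sigma$ is the antipode. The locally finite forms correspond to the functions regular on $G\times U$ \cite[Proposition 3.7]{APW}, and $\psi'$ corresponds to the section denoted $\psi_{f_+\otimes f_-}$ in \cite{Ha}. The splitting defined there is $f\mapsto S'(\psi'f)$ in degrees divisible by $p$ and zero in the others, where
\[
(S'f)(X\otimes Y)=f(F_0\,\varphi X\otimes E_0\,\Fr'Y).
\]
Here $\varphi$ and $\Fr'$ are certain right inverses of the Hopf algebra map $\Fr$ dual to $f\mapsto f^p$.

By \eqref{eq:E0}, $E_0$ is fixed by $\Ad(U)$, so it is central in $\Dist(U)$. Also $\sigma F_0=(-1)^{(p-1)N}F_0=F_0$, by weights and PBW. Hence
\[
(S'f)(X\otimes Y)=(Df)(\varphi X\otimes\Fr'Y)
=\big(S(f)^p\big)(\varphi X\otimes\Fr'Y)=S(f)(X\otimes Y).
\]
So $S'=S$, and the first assertion follows from \eqref{eq:local}.
\end{proof}

\begin{remarks}
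\leavevmode
\begin{enumerate}
\item The last computation uses nothing about $\varphi$ and $\Fr'$ except that they are right inverses of $\Fr$. Any linear right inverses would give the same map. This is why the constructions of \cite{Lu} and \cite{GK} can be avoided.
\item The hypothesis on $p$ enters only through \eqref{eq:springer}. In every characteristic, and for every $\ell$ with $\ell(\kappa\,\Id)=1$, formula \eqref{eq:formula} splits $G\times^BU$. By Lemma \ref{lem:trace}, these are exactly the normalized splittings of \cite[Theorem 1]{KLT}.
\item The smallest case can be checked by hand. Let $G=\mathrm{SL}_2$ and $p=2$, so that $\St=k^2$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $u=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ we have
\[
\Phi=\Id+y\begin{pmatrix}ac&a^2\\c^2&ac\end{pmatrix},\qquad
D=(b\,\partial_a+d\,\partial_c)\,\partial_y,
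\]
and $D\Phi=(ad+bc)\,\Id=\Id$.
\end{enumerate}
\end{remarks}

\end{document}
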